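\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the sharp Mashreghi--Ransford inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that both binomial transforms of a complex sequence $(a_n)$ are
$O(\beta^n)$, where $\beta>1$. Mashreghi and Ransford showed that
$a_n=O(\alpha^n)$ with $\alpha=\sqrt{\beta^2-1}$, and Bouthat recently showed
that the best universal constant in their inequality is $2/\sqrt3$. We give a
short, self-contained proof of the sharp result. It consists of a single
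application of the Phragm\'en--Lindel\"of principle, Cauchy's formula, and one
trigonometric inequality.
\end{abstract}
\maketitle

\section{Introduction}

The binomial transforms of a complex sequence $(a_n)_{n\geq0}$ are
\begin{equation}\label{eq:transforms}
 b_n=\sum_{k=0}^n\binom nk a_k,\qquad
 c_n=\sum_{k=0}^n\binom nk(-1)^{n-k}a_k.
\end{equation}
Chalendar, Kellay and Ransford \cite{CKR} discovered that bounds on both
transforms restrict $(a_n)$ severely. If $b_n$ and $c_n$ grow at most
polynomially, then $a_n$ is eventually zero. If $b_n,c_n=O(\beta^n)$ with
$\beta>1$, then $a_n=O(\alpha^n\log n)$, where $\alpha=\sqrt{\beta^2-1}$.
They conjectured that the logarithm is unnecessary. Mashreghi and Ransford
\cite{MR} confirmed this by proving inequality \eqref{eq:main} below with the
constant $2$, and they gave an example ruling out any constant less than
$2/\sqrt3$. The best constant was determined by Bouthat.

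\begin{theorem}[Bouthat \cite{Bouthat}]\label{thm:main}
Let $\beta>1$ and $\alpha=\sqrt{\beta^2-1}$. If
\[
 B:=\limsup_{n\to\infty}\frac{|b_n|}{\beta^n}
 \qquad\text{and}\qquad
 C:=\limsup_{n\to\infty}\frac{|c_n|}{\beta^n}
\]
are finite, then
\begin{equation}\label{eq:main}
 \limsup_{n\to\infty}\frac{|a_n|}{\alpha^n}\leq\frac2{\sqrt3}\sqrt{BC}.
\end{equation}
No smaller constant is valid for all $\beta>1$.
\end{theorem}

The proof in \cite{Bouthat} first goes through the proof of the constant $2$ and
then refines it. It uses three separate estimates of Phragm\'en--Lindel\"of
type: a lemma on subharmonic functions quoted from \cite[Lemma~5.1]{MR}, a decay
estimate on an auxiliary ray, and an asymptotic two-constants theorem.

We show that one estimate is enough if the order of the argument is reversed.
Instead of bounding the generating function on two rays and then interpolating,
we interpolate at the outset between its actual growth constants $P$ and $Q$ on
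those rays, whatever they may be. The resulting bound, Lemma~\ref{lem:sector},
holds on a fixed closed sector and yields both halves of the theorem:
\[
 \limsup_{n\to\infty}\frac{|a_n|}{\alpha^n}\leq2\sqrt{PQ},
 \qquad\qquad
 P\leq\frac B{\sqrt3},\quad Q\leq\frac C{\sqrt3}.
\]
The subharmonic lemma, the shrinking arcs around the saddle points and the
separate case $BC=0$ all disappear, and no result of \cite{MR} or \cite{Bouthat}
is assumed.

Several ideas are borrowed. Combining exponential generating functions with the
Phragm\'en--Lindel\"of principle and Cauchy's formula is the method of
\cite{MR}. The passage to real sequences and the key use of the third harmonic
are due to Bouthat. Our inequality \eqref{eq:trig} is a pointwise substitute for
his Cauchy--Schwarz and moment computations. The two auxiliary factors in the
proof of Lemma~\ref{lem:sector} are classical and also appear in \cite{Bouthat}.

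Section~\ref{sec:setup} sets up the notation and defines $P$ and $Q$.
Section~\ref{sec:sector} bounds $(a_n)$ in terms of these constants, and
Section~\ref{sec:rays} bounds them in terms of $B$ and $C$. The two results are
combined in Section~\ref{sec:proof}.

\section{Real sequences and the generating function}\label{sec:setup}

It is enough to prove \eqref{eq:main} for real sequences. To see this, note that
for $|\omega|=1$ the real sequence $\Re(\omega a_n)$ has transforms
$\Re(\omega b_n)$ and $\Re(\omega c_n)$, and that
\[
 |a_n|\cos(\pi/N)\leq\max_{\omega^N=1}\Re(\omega a_n)\qquad(N\geq3).
\]
Apply the real case to these $N$ sequences and let $N\to\infty$.

So let $(a_n)$ be real, fix $M>0$ with $|b_n|,|c_n|\leq M\beta^n$ for all $n$,
and put $A(z):=\sum_{n\geq0}a_nz^n/n!$. As formal power series,
\[
 e^zA(z)=\sum_{n\geq0}b_n\frac{z^n}{n!},\qquad
 e^{-z}A(z)=\sum_{n\geq0}c_n\frac{z^n}{n!}.
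\]
Hence $A$ is entire, $|A(\bar z)|=|A(z)|$, and
\begin{equation}\label{eq:crude}
 |A(z)|\leq Me^{\beta|z|-|\Re z|}\qquad(z\in\mathbb C).
\end{equation}
Write $1+i\alpha=\beta e^{i\phi}$ with $0<\phi<\pi/2$, so that
\begin{equation}\label{eq:angle}
 \cos\theta+\alpha\sin\theta=\beta\cos(\theta-\phi)\qquad(\theta\in\mathbb R).
\end{equation}
In particular $\beta-\cos\phi=\alpha\sin\phi$, and \eqref{eq:crude} gives
\begin{equation}\label{eq:outside}
 |A(re^{i\theta})|\leq Me^{\alpha r\sin\phi}
 \qquad\text{whenever }|\cos\theta|\geq\cos\phi.
\end{equation}
Finally, define $u(r,\theta):=e^{-\alpha r\sin\theta}|A(re^{i\theta})|$ and
\[
 P:=\limsup_{r\to\infty}u(r,\phi),\qquad
 Q:=\limsup_{r\to\infty}u(r,\pi-\phi).
\]
By \eqref{eq:outside}, $u\leq M$ on both rays, so $P$ and $Q$ are finite.

\section{A Phragm\'en--Lindel\"of estimate}\label{sec:sector}

We use the Phragm\'en--Lindel\"of principle in its textbook form
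\cite[Theorem~1.4.2]{Boas}. Let $g$ be continuous on a closed sector of opening
less than $\pi$, holomorphic in its interior, and $O(e^{K|z|})$ for some $K$.
If $|g|\leq1$ on the boundary, then $|g|\leq1$ on the whole sector.

Fix $p>P$ and $q>Q$. Choose $\gamma>0$ and $\tau\in\mathbb R$ so that
$m(\theta):=\gamma e^{\tau\theta}$ satisfies $m(\phi)=p$ and $m(\pi-\phi)=q$.
Then $m(\pi/2)=\sqrt{pq}$.

\begin{lemma}\label{lem:sector}
There is $\lambda>0$ such that
\[
 u(r,\theta)\leq\Bigl(1+\frac\lambda r\Bigr)m(\theta)
 \qquad(r>0,\ \phi\leq\theta\leq\pi-\phi).
\]
\end{lemma}

\begin{proof}
On the two boundary rays of the sector $\phi\leq\arg z\leq\pi-\phi$, the ratio
$u/m$ is at most $M/\min(p,q)$ for all $r$, and at most $1$ for $r$ beyond some
$R>0$. Put $\lambda:=RM/\min(p,q)$ and, with the principal branch of $z^{i\tau}$,
\[
 g(z):=\frac{z}{z+i\lambda}\cdot\frac{z^{i\tau}e^{i\alpha z}A(z)}{\gamma},
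 \qquad g(0):=0.
\]
For $z=re^{i\theta}$ in the sector we have $|z^{i\tau}|=e^{-\tau\theta}$, so
\[
 |g(z)|=\frac{r}{|z+i\lambda|}\cdot\frac{u(r,\theta)}{m(\theta)}.
\]
The first factor is at most $\min(1,r/\lambda)$, because $\Im z\geq0$. Thus $g$
is continuous at $0$, it is $O(e^{\beta|z|})$ by \eqref{eq:crude}, and
$|g|\leq1$ on both boundary rays. Therefore $|g|\leq1$ on the sector, and the
lemma follows from $|z+i\lambda|\leq r+\lambda$.
\end{proof}

\begin{lemma}\label{lem:cauchy}
We have $\limsup_{n\to\infty}|a_n|/\alpha^n\leq2\sqrt{PQ}$.
\end{lemma}

\begin{proof}
Apply Cauchy's formula on the circle $|z|=n/\alpha$, whose upper and lower
halves give the same integral of $|A|$. Using Lemma~\ref{lem:sector} in the
sector and \eqref{eq:outside} outside it, we get
\[
 \frac{|a_n|}{\alpha^n}
 \leq\frac{n!}{\pi n^n}\biggl[\Bigl(1+\frac{\alpha\lambda}n\Bigr)
 \int_\phi^{\pi-\phi}m(\theta)e^{n\sin\theta}\,\mathrm d\theta
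 +\pi Me^{n\sin\phi}\biggr].
\]
The integral is asymptotic to $m(\pi/2)\,e^n\sqrt{2\pi/n}$: substitute
$\theta=\pi/2+s/\sqrt n$ and use dominated convergence, noting that
$e^{n(\sin\theta-1)}$ tends to $e^{-s^2/2}$ and is at most $e^{-s^2/4}$.
Since $n!/n^n\sim\sqrt{2\pi n}\,e^{-n}$ and $\sin\phi<1$, the right-hand side
tends to $2m(\pi/2)=2\sqrt{pq}$. Now let $p\downarrow P$ and $q\downarrow Q$.
\end{proof}

\section{An estimate on the boundary rays}\label{sec:rays}

The factor $\sqrt3$ comes from the inequality
\begin{equation}\label{eq:trig}
 2\sqrt3\,|3\cos\psi+\cos3\psi|\leq6+7\cos2\psi+\cos4\psi
 \qquad(\psi\in\mathbb R).
\end{equation}
With $h=|\cos\psi|$, the left side is $8\sqrt3\,h^3$ and the right side is
$8h^4+6h^2$, so their difference is the square $2h^2(2h-\sqrt3)^2$.

\begin{lemma}\label{lem:rays}
We have $P\leq B/\sqrt3$ and $Q\leq C/\sqrt3$.
\end{lemma}

\begin{proof}
Replacing $a_n$ by $(-1)^na_n$ turns $A(z)$ into $A(-z)$ and exchanges $B$ with
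$C$ and $P$ with $Q$. So we need only bound $P$. Let
$G(z):=e^zA(z)=\sum_{n\geq0}b_nz^n/n!$. By \eqref{eq:angle},
$e^{-\beta r}|G(re^{i\phi})|=u(r,\phi)$. Moreover,
\begin{equation}\label{eq:decay}
 G(re^{i\theta})=o(e^{\beta r})\quad(r\to\infty)
 \qquad\text{for each }\theta\in(\phi,3\pi/2).
\end{equation}
Indeed, for $\theta\leq\pi/2$, Lemma~\ref{lem:sector} and \eqref{eq:angle} give
the bound $O(e^{\beta r\cos(\theta-\phi)})$, while for $\theta>\pi/2$,
\eqref{eq:crude} gives the bound $Me^{(\beta+2\cos\theta)r}$. In particular,
\eqref{eq:decay} holds for $\theta=3\phi$.

Let $L>B$. Given $r$, choose $t\in\mathbb R$ with $e^{it}G(re^{i\phi})\geq0$,
and put $\psi_n:=t+n\phi$. Since $b_n$ is real, and $|b_n|\leq L\beta^n$ for all
but finitely many $n$, inequality \eqref{eq:trig} gives
\begin{align*}
 3|G(re^{i\phi})|-|G(re^{3i\phi})|
 &\leq\sum_{n\geq0}b_n\,(3\cos\psi_n+\cos3\psi_n)\frac{r^n}{n!}\\
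 &\leq\frac L{2\sqrt3}\sum_{n\geq0}(6+7\cos2\psi_n+\cos4\psi_n)
      \frac{(\beta r)^n}{n!}+o(e^{\beta r})\\
 &\leq\frac L{2\sqrt3}\bigl(6e^{\beta r}+7e^{\beta r\cos2\phi}
      +e^{\beta r\cos4\phi}\bigr)+o(e^{\beta r}).
\end{align*}
The error term, which accounts for the exceptional $n$, is a polynomial in $r$
independent of $t$. The last step uses
$\sum_{n}e^{ik\psi_n}(\beta r)^n/n!=e^{ikt}\exp(\beta re^{ik\phi})$.
Now divide by $e^{\beta r}$ and let $r\to\infty$. By \eqref{eq:decay}, and
because $0<2\phi<4\phi<2\pi$, we obtain $3P\leq\sqrt3\,L$. Finally, let
$L\downarrow B$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Lemmas~\ref{lem:cauchy} and~\ref{lem:rays} give \eqref{eq:main} for real
sequences, and hence for all sequences by Section~\ref{sec:setup}.

For optimality we use the example of \cite{MR}. Take $\beta=2$ and
$a_n=\Im\bigl((i\sqrt3)^n\bigr)$. By the binomial theorem,
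\[
 \frac{a_n}{\alpha^n}=\sin\frac{n\pi}2,\qquad
 \frac{b_n}{\beta^n}=\sin\frac{n\pi}3,\qquad
 \frac{c_n}{\beta^n}=\sin\frac{2n\pi}3.
\]
Thus $B=C=\sqrt3/2$, and both sides of \eqref{eq:main} equal $1$. \qed

\begin{remark}
The same proof gives better constants for smaller $\beta$. Let $N\geq3$ be an
integer with $\phi<\pi/(N-1)$. Fej\'er \cite{Fejer} showed that there is a
nonnegative cosine polynomial $T(\psi)=1+\sum_{k=1}^{2N-2}t_k\cos k\psi$ with
$t_1=2\cos\frac{\pi}{2N}$. Since $T(\psi)\geq0$ and $T(\psi+\pi)\geq0$, the sum
of the terms with odd $k$ is bounded in modulus by the sum of the remaining
terms. Inequality \eqref{eq:trig} is the case $N=3$. By conjugation,
\eqref{eq:decay} holds for all $\theta\in(\phi,2\pi-\phi)$. This interval
contains $k\phi$ for the odd $k\geq3$ occurring in $T$, and $0<k\phi<2\pi$ for
the even ones. The proof of Lemma~\ref{lem:rays} therefore gives $P\leq B/t_1$
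and $Q\leq C/t_1$, so \eqref{eq:main} holds with $\sec\frac{\pi}{2N}$ in place
of $2/\sqrt3$. When $N$ is odd and $\beta=\sec\frac\pi N$, this constant is
attained by $a_n=\Im\bigl((i\alpha)^n\bigr)$, for which
$B=C=\cos\frac{\pi}{2N}$.
\end{remark}

\end{document}
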